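# Graph homomorphisms with multiplicities: polynomial time up to the hardness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Soberón approximated the partition function of graph homomorphisms with prescribed multiplicities in quasi-polynomial time when the weights are within $0.1/\Delta$ of $1$, where $\Delta$ is the largest degree, and asked for the best constant. We give a deterministic polynomial time algorithm for real weights within $\gamma/(\Delta-1)$ of $1$, for any fixed $\gamma<1$. The exponent does not depend on the degree, the number of colors or the multiplicities, and the threshold is optimal unless NP = RP. For complex weights we obtain polynomial time and raise the constant $0.1$ to any number below $0.265$. The main tool is a theorem stating that symmetrizing a multilinear form does not create zeros near the probability simplex.

## 1. Introduction and main results

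**(1.1) The partition function.** Let $G=(V,E)$ be a simple graph with $n$ vertices and largest degree $\Delta(G)\ge1$, and put $\Delta=\max\{\Delta(G),2\}$. Let $m=(\mu_1,\dots,\mu_k)$ be positive integers with sum $n$. Let $B=(b^{uv}_{ij})$ assign a weight to every edge $\{u,v\}$ and every unordered pair of colors $1\le i,j\le k$. We study

$$\mathcal Q_{G,m}(B)=\sum_{\substack{\phi:V\to\{1,\dots,k\}\\ |\phi^{-1}(i)|=\mu_i\text{ for all }i}}\ \prod_{\{u,v\}\in E}b^{uv}_{\phi(u)\phi(v)}.$$

If all edges carry the same symmetric matrix $A$, we write $\mathcal P_{G,m}(A)$.

Barvinok and Soberón [BS16] proved that $\mathcal Q_{G,m}(B)\neq0$ if all weights are within $0.107/\Delta(G)$ of $1$. For weights within $0.1/\Delta(G)$ of $1$, they approximated $\ln\mathcal Q_{G,m}(B)$ within $\epsilon$ in $(|E|k)^{O(\ln|E|-\ln\epsilon)}$ time. We improve both the time and the range.

• **Main result.** *There is a deterministic algorithm which, given $G$, $m$, $B$ and $0<\epsilon<1$, approximates $\ln\mathcal Q_{G,m}(B)$ within additive error $\epsilon$ in $(n/\epsilon)^{O(1)}$ time, provided that either*

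$$B\text{ is real and }\ |b^{uv}_{ij}-1|\le\frac{\gamma}{\Delta-1}\ \text{ for a fixed }\gamma<1,\tag{1.1.1}$$

*or*

$$B\text{ is complex and }\ |b^{uv}_{ij}-1|\le\frac{\gamma}{\Delta(G)}\ \text{ for a fixed }\gamma<0.265.\tag{1.1.2}$$

*The implied constant depends on $\gamma$ alone.*

The logarithm is the branch that is real at the matrix $J$ of all 1s. We count arithmetic operations and comparisons; for rational input, the numbers involved have polynomial bit size.

**(1.2) The real threshold is optimal.** Fix $\Delta\ge3$ and a rational $\delta$ with $1/(\Delta-1)<\delta<1$. Take $k=2$, $a_{11}=a_{22}=1-\delta$ and $a_{12}=1+\delta$. Adding the $n-1$ numbers $\mathcal P_{G,m}(A)$ and the weights of the two constant maps gives, up to a known factor, the Ising partition function in which a monochromatic edge has weight

$$\frac{1-\delta}{1+\delta}<\frac{\Delta-2}{\Delta}.$$

For such a weight there is no fully polynomial randomized approximation scheme on $\Delta$-regular graphs unless NP = RP [SS14], [G+16]. Hence there is none for $\mathcal P_{G,m}(A)$. For $\Delta=2$, the value $\gamma=1$ in (1.1.1) allows $G$ to be a cycle and $A$ to be any adjacency matrix, and an approximation would decide Hamiltonicity.

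This answers the question in Section 1.6 of [BS16] for real matrices. Unless NP = RP, the supremum of the constants that can replace $0.1$ is $1$, and it is $\Delta/(\Delta-1)$ for graphs of a given largest degree $\Delta\ge2$.

For complex matrices we do not determine the best constant. We show that the best constant for a zero-free polydisc lies between $0.265$ and $0.47$ (Theorem 2.3). In particular, the range (1.1.1) cannot be reached through such polydiscs.

**(1.3) Independent sets, colorings and Hamiltonian permanents.** Put $w=(\Delta-1-\gamma)/(\Delta-1+\gamma)$ for a fixed $\gamma<1$. We can approximate in polynomial time the sum of $w^{e(S)}$ over the sets $S\subset V$ of a given size, where $e(S)$ counts the edges inside $S$. The same holds for colorings with given class sizes, with a penalty $w$ for each monochromatic edge.

If $G$ is a cycle and $m=(1,\dots,1)$, we obtain a polynomial time approximation scheme for the total weight of Hamiltonian cycles in a complete graph with edge weights in $[\theta,1]$, for any fixed $\theta>0$. The quasi-polynomial algorithm of [BS16] needs $\theta\ge19/21$.

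**(1.4) Earlier work and the method.** We use Barvinok's interpolation method [Ba16]. Without multiplicities, Patel and Regts [PR17] made it polynomial for fixed $\Delta$ and $k$. Yin and Zhang [YZ26] removed these two restrictions for non-negative weights at high temperature, and reached the uniqueness threshold for the hard-core and zero-field Ising models. Our Lemma 3.1 uses the same greedy compression as their algorithm. Like them, we introduce a vacant color and extrapolate from high temperature.

Prescribed multiplicities have been treated through local central limit theorems, for the ferromagnetic Ising model [C+22], for independent sets and matchings [J+22], and for colorings [K+26]. In those papers the degree and the number of colors are fixed, whereas here both may grow with $n$. Among special cases with many colors, Barvinok and Della Pella [BD20] enlarged the quasi-polynomial range for dense subsets, and Yi [Yi26] gave a polynomial algorithm for hafnians and permanents with entries in $[\theta,1]$.

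Our substitute for a local limit theorem is Theorem 6.1, a statement in the spirit of the Grace–Walsh–Szegő theorem. It transfers the absence of zeros from the partition function without multiplicities to the one with multiplicities, uniformly in $k$ and $m$.

## 2. The algorithm

**(2.1) Reduction to bijections.** Splitting color $i$ into $\mu_i$ identical colors multiplies $\mathcal Q_{G,m}$ by $\mu_1!\cdots\mu_k!$. So we may assume that $k=n$ and $m=(1,\dots,1)$. Let $\pi:V\to\{1,\dots,n\}$ be a uniformly random bijection, and define

$$\begin{aligned}q(B,y)&=\sum_{S\subset V}y^{|S|}(1-y)^{n-|S|}\ \mathbf E\prod_{\substack{\{u,v\}\in E\\u,v\in S}}b^{uv}_{\pi(u)\pi(v)}\\&=\sum_{H\subset E}y^{v(H)}\ \mathbf E\prod_{\{u,v\}\in H}\left(b^{uv}_{\pi(u)\pi(v)}-1\right),\end{aligned}\tag{2.1.1}$$

where $v(H)$ is the number of vertices covered by $H$. Then $q(B):=q(B,1)=\mathcal Q_{G,m}(B)/n!$. The algorithm rests on three statements.

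**(2.2) Theorem.** *For every $0<\gamma<1$ there is $\eta>0$ with the following property. Let $\delta=\gamma/(\Delta-1)$. If $y$ is within $\eta$ of $[0,1]$ and each entry of the complex matrix $B$ is within $\eta/\Delta$ of $[1-\delta,1+\delta]$, then $q(B,y)\ne0$.*

**(2.3) Theorem.** *If each entry of the complex matrix $B$ is within $0.265/\Delta(G)$ of $1$, then $\mathcal Q_{G,m}(B)\neq0$. With $0.47$ in place of $0.265$, this fails for every sufficiently large value of $\Delta(G)$.*

**(2.4) Proposition.** *There is an absolute constant $\gamma_0>0$ such that, for complex $B$ with entries within $\gamma_0/\Delta$ of $1$, one can approximate $\ln q(B)$ within $\epsilon$ deterministically in $(n/\epsilon)^{O(1)}$ time.*

**(2.5) The algorithm.** Assume (1.1.1) or (1.1.2). In both cases the entries of $B-J$ are at most $2/\Delta$ in absolute value. By Theorem 2.2 or 2.3, the polynomial $g(z)=q(J+z(B-J))$ has no zeros in a neighborhood of $[0,1]$ that depends only on $\gamma$.

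By Lemma 2.2.3 of [Ba16], there are $\beta>1$ and a polynomial $\psi$ with $\psi(0)=0$ and $\psi(1)=1$ that maps the disc $|z|\le\beta$ into this neighborhood. We may take its coefficients rational. Factoring $g(\psi(z))$ shows that

$$f(z)=\ln g(\psi(z))=\sum_{j\ge1}a_jz^j,\qquad |a_j|\le|E|(\deg\psi)\beta^{-j}.$$

Fix $0<r<1$ such that $|\psi(z)|\le\gamma_0/4$ for $|z|\le r$. If $\omega$ is a primitive $N$-th root of unity, then

$$\sum_{j=0}^{N-1}\frac{r^{-j}}N\sum_{l=0}^{N-1}f(r\omega^l)\,\omega^{-jl}=\sum_{j\ge1}a_jr^{N\lfloor j/N\rfloor}.$$

The right side differs from $f(1)=\ln q(B)$ by at most $\sum_{j\ge N}|a_j|$, which is below $\epsilon/2$ for some $N=O(\ln(n/\epsilon))$. So it suffices to know each $f(r\omega^l)$ within $\epsilon r^N/(4N)\ge(\epsilon/n)^{O(1)}$, and Proposition 2.4 provides this. Since $f'=O(n^2)$ on the unit disc, the roots of unity can be rounded to $O(\ln(n/\epsilon))$ bits. This proves the main result.

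In Section 3 we deduce Proposition 2.4 from Theorem 2.2. Sections 4–7 prove Theorem 2.2, and Section 8 proves Theorem 2.3.

## 3. Matrices close to $J$

A *Markov chain on a rooted tree* assigns to each node $a$ a random state $X_a$ in a finite set $\mathcal X$. The root has a given distribution. Each other state is drawn from a given distribution that depends only on the state of the parent.

**(3.1) Lemma.** *Let the tree have $s$ nodes. For all nodes $a$ and all pairs $\{a,b\}$ of nodes, let $F_a$ and $F_{ab}$ be complex functions of absolute value at most $1$. Then*

$$\mathbf E\ \prod_aF_a(X_a)\prod_{\{a,b\}}F_{ab}(X_a,X_b)$$

*can be approximated within $\epsilon$ deterministically in time polynomial in $s$, $|\mathcal X|$ and $1/\epsilon$.*

*Proof.* Let $N=\lceil s^2/\epsilon^2\rceil$. Give each node an independent uniform label $I_a\in\{1,\dots,N\}$, and allow the functions to depend on $Y_a=(X_a,I_a)$. We show how to remove a leaf $a$, with parent $b$, at the cost of an error $N^{-1/2}$.

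Condition on $X_b=x$. Then $\omega=(Y_a,I_b)$ is independent of $Y=(Y_c)_{c\ne a,b}$. The product of all factors involving $a$ or $b$ has the form

$$\Phi_\omega(Y)=\varphi(\omega)\prod_{c\ne a,b}\varphi_c(\omega,Y_c),\qquad|\varphi|,|\varphi_c|\le1.$$

View $\Phi_\omega$ as a vector in $L^2$ of the conditional distribution of $Y$. The inner product of two such vectors is the expectation of a product of functions of single nodes. We compute it exactly by dynamic programming on the tree.

Let $\Phi=\mathbf E_\omega\Phi_\omega$. Every vector $U$ satisfies $\mathbf E_\omega\|U+\Phi_\omega-\Phi\|^2\le\|U\|^2+1$. Hence we can choose $\omega_1,\dots,\omega_N$ greedily so that

$$\Big\|\frac1N\sum_{l=1}^N\Phi_{\omega_l}-\Phi\Big\|\le N^{-1/2}.$$

Do this for every $x$ of positive probability, and replace $\omega$ by $\omega_l$, where $l$ is the new label of $b$. The remaining factors depend only on $Y$ and are bounded by $1$, so the expectation changes by at most $N^{-1/2}$.

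We get a problem of the same form without the node $a$. The values of the new functions are products of values of the old ones. When one node is left, we sum directly. ∎

**(3.2) Lemma.** *Suppose that $|b^{uv}_{ij}|\le1$ and $|b^{uv}_{ij}-1|\le1/\Delta$ for all entries. Then the coefficient of $y^s$ in $\ln q(B,y)$ can be approximated within $\epsilon$ in $(2^sn/\epsilon)^{O(1)}$ time.*

*Proof.* Call the pairs $p=(u,i)\in V\times\{1,\dots,n\}$ *particles*, and order them linearly. For $p=(u,i)$ and $p'=(v,j)$, let $f(p,p')=0$ if $u=v$ or $i=j$. Otherwise let $f(p,p')=b^{uv}_{ij}$ if $\{u,v\}\in E$, and $f(p,p')=1$ if not. Summing over sets $S$ of particles, put

$$\Xi(\lambda)=\sum_S\prod_{p\in S}\lambda_p\prod_{\{p,p'\}\subset S}f(p,p').$$

When all $\lambda_p=y/n$, write $\Xi=\sum_j\xi_jy^j=\exp\sum_{j\ge1}\kappa_jy^j$. Counting injective colorings of $j$ vertices gives

$$q(B,y)=\sum_{j=0}^n\frac{n^j(n-j)!}{n!}\,\xi_j\,y^j(1-y)^{n-j}.\tag{3.2.1}$$

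*Step 1: approximating $\kappa_j$.* We use a recursion of the kind introduced by Weitz [We06]. Let $r_p=\lambda_p\,\partial\ln\Xi/\partial\lambda_p$, a formal power series. The derivative $\partial\Xi/\partial\lambda_p$ is obtained from $\Xi$ by multiplying every $\lambda_{p'}$ by $f(p,p')$. Multiplying a single $\lambda_{p'}$ by $c$ multiplies $\Xi$ by $1+(c-1)r_{p'}$. Hence

$$r_p(\lambda)=\lambda_p\prod_{p'}\Big(1+(f(p,p')-1)\,r_{p'}(\lambda^{pp'})\Big),$$

where $\lambda^{pp'}$ is obtained by multiplying $\lambda_{p''}$ by $f(p,p'')$ for all $p''<p'$.

The number $j\kappa_j$ is the coefficient of $y^j$ in $\sum_pr_p$. Iterating the recursion, we get

$$j\kappa_j=n^{-j}\sum_T\sum_{(p_a)}\ \prod_{a\ne\text{root}}\Big[(f(p_{a^-},p_a)-1)\prod_{\substack{b\text{ a descendant of }a\\p_b<p_a}}f(p_{a^-},p_b)\Big].$$

Here $T$ runs over the at most $4^j$ plane rooted trees with $j$ nodes, and $a^-$ is the parent of $a$. The second sum is over assignments of particles to nodes that increase strictly along each list of siblings.

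Let $K$ be the transition matrix on particles that makes one of three moves, each with probability $1/3$: choose a uniform color; choose a uniform vertex; go to a uniform neighbor, if there is one, and choose a uniform color. Then $|f(p,p')-1|\le3nK(p,p')$. Start from a uniform particle at the root and let $X_a=(p_{a^-},p_a)$. The contribution of $T$ is $3^{j-1}n$ times an expectation as in Lemma 3.1. Therefore $|\kappa_j|\le12^jn$, and we can approximate $\kappa_j$ within $\epsilon$ in $(2^jn/\epsilon)^{O(1)}$ time.

*Step 2: passing to $q$.* Regard $\kappa_1,\dots,\kappa_n$ as variables. Through (3.2.1), the coefficient of $y^s$ in $\ln q$ is a polynomial $\Psi$ in the $\kappa_j$ with $j\le\min\{s,n\}$. It can be evaluated by power series arithmetic. We bound its sensitivity to errors.

Suppose that $|\kappa_j|\le A^jn$ for all $j\le n$. On the disc $|y|\le1/(2A)$, the function $\exp\sum_{j\le n}\kappa_jy^j$ has absolute value between $e^{-n}$ and $e^n$. Thus its $j$-th coefficient is at most $e^n(2A)^j$ in absolute value. For $|y|\le1/(20A)$, its terms of degree above $n$ total at most $e^n10^{-n}<e^{-n}$. So $\sum_{j\le n}\xi_jy^j$ has no zeros there. In particular, $\sum_{j\le n}(ny)^j/j!$ has no zeros for $|y|\le1/20$.

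We use Szegő's composition theorem [Sz22]: if $\sum_{j\le n}\binom nj\alpha_jy^j$ has no zeros for $|y|<r_1$ and $\sum_{j\le n}\binom nj\beta_jy^j$ has none for $|y|<r_2$, then $\sum_{j\le n}\binom nj\alpha_j\beta_jy^j$ has none for $|y|<r_1r_2$. Apply it to the two polynomials above with $A=24$, and substitute $y/(1-y)$. It follows that (3.2.1) has no zeros for $|y|\le10^{-4}$.

Hence $|\Psi|\le10^{4s}n$ on the polydisc $|\kappa_j|\le24^jn$. By Cauchy's estimate, the partial derivatives of $\Psi$ are at most $10^{4s}$ when every $\kappa_j$ is within $1$ of its true value. So it suffices to know the $\kappa_j$ within $10^{-4s}\epsilon/s$. ∎

**(3.3) Proof of Proposition 2.4.** Take a rational $\eta\le1$ from Theorem 2.2 for $\gamma=1/2$, and put $r=\eta/2$. Let the entries of $W$ be at most $1/\Delta$ in absolute value. The polynomial $q(J+zW,y)$ has total degree at most $n^2$, equals $1$ at the origin, and has no zeros for $|z|,|y|\le2r$. Factoring it along lines through the origin gives $|\ln q|\le n^2$ for $|z|,|y|\le r$.

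Thus the coefficient of $z^jy^s$ in $\ln q$ is at most $n^2r^{-j-s}$ in absolute value. By (2.1.1), it vanishes unless $s\le2j$. For $|z|\le r^3/8$, the terms containing $y^s$ therefore have total absolute value at most

$$n^2r^{-s}|y|^s\sum_{j\ge s/2}(r^2/8)^j\le2n^2\,2^{-s}|y|^s.$$

So the first $O(\ln(n/\epsilon))$ coefficients in $y$ determine $\ln q(J+zW,1)$ within $\epsilon/2$.

Now let $\gamma_0=r^3/16$ and divide $B$ by $1+\gamma_0/\Delta$. This changes $q(B)$ by a known factor. The new entries have absolute value at most $1$ and are within $2\gamma_0/\Delta$ of $1$. Hence the tail bound applies, and Lemma 3.2 computes the required coefficients. ∎

## 4. The partition function without multiplicities

**(4.1) Definitions.** For $\lambda\in\mathbb C^k$, let $\|\lambda\|=\sum_i|\lambda(i)|$, and call $\sum_i\lambda(i)$ the *mass* of $\lambda$. Let $\Sigma$ be the simplex of probability vectors, with vertices $\mathbf e_1,\dots,\mathbf e_k$. For $0<\rho\le1$, let $\Omega(\rho)$ be the convex set of complex vectors at distance less than $\rho$ from $\Sigma$. An $n$-linear form on $\mathbb C^k$ is *$\rho$-stable* if it has no zeros in $\Omega(\rho)^n$. The form of interest is

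$$Z_B(\lambda_v:v\in V)=\sum_{\phi:V\to\{1,\dots,k\}}\ \prod_v\lambda_v(\phi(v))\prod_{\{u,v\}\in E}b^{uv}_{\phi(u)\phi(v)}.$$

In inductions we allow *half-edges*. A half-edge at $v$ has weights $g_1,\dots,g_k$, contributes the factor $g_{\phi(v)}$, and counts towards the degree of $v$.

**(4.2) Proposition.** *For every $0<\gamma<1$ there is $\rho>0$ such that, for any $k$, the form $Z_B$ is $\rho$-stable whenever each entry of $B$ is within $\rho/\Delta$ of $[1-\delta,1+\delta]$, where $\delta=\gamma/(\Delta-1)$.*

*Proof.* As in [L+19], we compare a complex system with a nearby real one. Let $\rho=\theta^2$ for a small $\theta>0$. Implied constants depend only on $\gamma$. Note that $\delta\le\min\{\gamma,2/\Delta\}$.

Consider graphs with half-edges and degrees at most $\Delta$. For each weight $b$ fix a companion $b^\circ\in[1-\delta,1+\delta]$ within $\rho/\Delta$ of it. For each $\lambda_v$ fix a companion $\lambda_v^\circ\in\Sigma$ within $\rho$ of it. Let $Z$ and $Z^\circ>0$ be the two partition functions. We prove the following by induction on the number of vertices, starting with the empty graph:

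*$Z\neq0$, and changing the weights of one half-edge, with their companions, multiplies $Z/Z^\circ$ by $e^\zeta$ with $|\zeta|\le\theta/(\Delta-1)$.*

Let $v$ have degree $d$, and write $Z=\sum_i\lambda_v(i)Z_i$ and $Z^\circ=\sum_i\lambda^\circ_v(i)Z^\circ_i$. Here $Z_i$ is the product of the weights of the half-edges at $v$ and the partition function of a smaller graph, in which the edges at $v$ have become half-edges.

When $i$ changes, each edge at $v$ changes $\ln(Z_i/Z_i^\circ)$ by at most $\theta/(\Delta-1)$, by induction. Each half-edge at $v$ changes it by $O(\rho/\Delta)\le\theta/(\Delta-1)$. Hence

$$Z_i/Z_i^\circ=We^{\xi_i},\qquad W\ne0,\quad|\xi_i|\le2\theta,\quad|\xi_i-\xi_j|\le\frac{d\theta}{\Delta-1}.$$

Let $p$ be the probability vector $p_i=\lambda_v^\circ(i)Z_i^\circ/Z^\circ$. We have $Z_i^\circ/Z^\circ\le\left(\frac{1+\delta}{1-\delta}\right)^\Delta=O(1)$. So the vector with coordinates $\lambda_v(i)Z_i/(WZ^\circ)$ is within $O(\theta^2)$ of the vector with coordinates $p_i(1+\xi_i)$. Consequently $Z\ne0$ and

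$$\frac{\lambda_v(i)Z_i}{Z}=p_i(1+\xi_i-\mathbf E_p\xi)+r_i,$$

where $r$ has mass $0$ and norm $O(\theta^2)$.

Now let $d\le\Delta-1$ and attach a half-edge with weights $g_i$ to $v$. Let $p'$ be the probability vector proportional to $(g_i^\circ p_i)$. Since $g_i^\circ=1+O(1/\Delta)$ and $r$ has mass $0$, the ratio $Z/Z^\circ$ is multiplied by

$$1+\mathbf E_{p'}\xi-\mathbf E_p\xi+O(\theta^2/\Delta)=\exp\left\{\mathbf E_{p'}\xi-\mathbf E_p\xi+O(\theta^2/\Delta)\right\}.$$

Let $p''$ correspond to another choice of weights for this half-edge. The odds of any event under $p'$ and $p''$ differ by a factor of at most $M^2$, where $M=(1+\delta)/(1-\delta)$. So the total variation distance between $p'$ and $p''$ is at most $(M-1)/(M+1)=\delta$. As $|\xi_i-\xi_j|\le\theta$, we get

$$|\zeta|\le\delta\theta+O(\theta^2/\Delta)\le\frac{\gamma\theta+O(\theta^2)}{\Delta-1}\le\frac\theta{\Delta-1}$$

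if $\theta$ is small enough. ∎

## 5. Capacity

In Sections 5 and 6, the constants $c,C>0$ and all implied constants depend only on $\rho$. We write $a\asymp b$ for $cb\le a\le Cb$, and we put $\sigma=\rho/40$.

**(5.1) Derivatives.** For a $\rho$-stable $n$-linear form $Z$, define

$$P(\lambda)=Z(\lambda,\dots,\lambda),\qquad L_\lambda(h)=\frac1n\,\partial_h\ln P(\lambda),$$

$$R(\ell_1,\dots,\ell_n)=\frac1{n!}\sum_{\pi\in S_n}Z(\ell_{\pi(1)},\dots,\ell_{\pi(n)}).$$

By homogeneity, $L_\lambda(\lambda)=1$. On $\Omega(\rho/2)^n$ we have

$$\left|\frac{Z(\lambda_1,\dots,h,\dots,\lambda_n)}{Z(\lambda_1,\dots,\lambda_v,\dots,\lambda_n)}\right|\le\frac{2\|h\|}\rho,\tag{5.1.1}$$

since otherwise adding a multiple of $h$ to $\lambda_v$ would give a zero in $\Omega(\rho)^n$. So the first derivative of $\ln Z$ is $O(n)$ there, with respect to the norm $\max_v\|h_v\|$. By Cauchy's estimate, the second derivative is $O(n)$ on $\Omega(\rho/4)^n$. In particular, for $\lambda,\lambda+h\in\Omega(\rho/4)$,

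$$\ln\frac{P(\lambda+h)}{P(\lambda)}=nL_\lambda(h)+O(n\|h\|^2),\qquad\|L_{\lambda+h}-L_\lambda\|=O(\|h\|).\tag{5.1.2}$$

For the rest of this section, $Z$ has positive coefficients. By connectedness, it is positive at all real points of $\Omega(\rho)^n$. Let $\mathcal K$ be the set of real vectors of mass $1$ in $\Omega(\rho/4)$. By (5.1.1), replacing one argument in $\mathcal K$ by another changes $Z$ by a factor $\asymp1$. Hence $L_\lambda(\ell)\asymp1$ for $\lambda,\ell\in\mathcal K$.

Following Gurvits [Gu08], for $\ell=(\ell_1,\dots,\ell_n)\in\mathcal K^n$ we define

$$\operatorname{cap}(Z,\ell)=\inf_{x_1,\dots,x_n>0}\frac{P(\lambda(x))}{x_1\cdots x_n},\qquad\lambda(x)=\frac1n\sum_ix_i\ell_i.\tag{5.1.3}$$

By homogeneity, (5.1.2) also holds for any two points that are multiples of points of $\mathcal K$ by factors $\asymp1$. This covers $\lambda(x)$ when all $x_i\asymp1$.

Let $F$ be the logarithm of the ratio in (5.1.3), as a function of $\theta_i=\ln x_i$. It is convex, because $P(\lambda(x))$ has positive coefficients in $x$. It is constant in the direction $(1,\dots,1)$, and

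$$\partial F/\partial\theta_i=x_iL_{\lambda(x)}(\ell_i)-1.$$

The ratio tends to infinity at the boundary of the simplex $\sum x_i=n$. So the infimum is attained in that simplex, at a point where $x_i=1/L_{\lambda(x)}(\ell_i)\asymp1$. We call this point *optimal*.

**(5.2) Lemma.** *Suppose that all $x_i\asymp1$.*

1. *The Hessian $H$ of $F$ satisfies $\xi^TH\xi\ge c\sum\xi_i^2$ for real $\xi$ with $\sum\xi_i=0$.*
2. *If $x_iL_{\lambda(x)}(\ell_i)=1+O(1/n)$ for all $i$, then the ratio in (5.1.3) equals $\operatorname{cap}(Z,\ell)e^{O(1/n)}$.*

*Proof.* Let $\bar x$ and $\bar\ell$ be the averages of the $x_i$ and of the $\ell_i$. The real vectors $\ell_i'=\ell_i+\sigma(\ell_i-\bar\ell)$ lie in $\Omega(\rho)$, and

$$(1+\sigma)\lambda(x)=\frac1n\sum_i(x_i+\sigma\bar x)\ell_i'.$$

Thus $P(\lambda(x))$ is a positive combination of products of $n$ factors of the form $x_i+\sigma\bar x$. The Hessian of $\ln(x_i+\sigma\bar x)$, evaluated at $\xi$, is the variance of $\xi_j$ for a random index $j$ that takes each value with probability at least $c/n$. So it is at least $(c/n)\sum\xi_j^2$. The Hessian of the logarithm of a sum of positive functions dominates a convex combination of the Hessians of their logarithms. This proves Part 1.

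Part 1 applies along the segment from $\theta$ to the optimal point. Hence $F(\theta)-\min F=O\big(\sum_i(\partial F/\partial\theta_i)^2\big)=O(1/n)$. ∎

**(5.3) Proposition.** *If $\ell_1,\dots,\ell_n\in\mathcal K\cap\Omega(\rho/8)$, then $R(\ell)\asymp\operatorname{cap}(Z,\ell)$.*

*Proof.* We first show that the capacity nearly satisfies two identities that hold for $R$. Let $\ell\in\mathcal K^n$ be arbitrary, let $x$ be optimal, and put $\lambda=\lambda(x)$ and $L=L_\lambda$.

*Linearity.* Replace $\ell_n$ by $\ell'\in\mathcal K$ and $x_n$ by $1/L(\ell')$. Then $\lambda$ moves by a vector $h$ with $\|h\|=O(1/n)$ and $L(h)=0$. By (5.1.2), both $\ln P$ and $L$ change by $O(1/n)$. Lemma 5.2 gives

$$\operatorname{cap}(Z,(\ell_1,\dots,\ell_{n-1},\ell'))=\frac{L(\ell')}{L(\ell_n)}\operatorname{cap}(Z,\ell)\,e^{O(1/n)}.\tag{5.3.1}$$

*Expansion.* Let $n\ge2$. Let $Z_v$ be the $\rho$-stable $(n-1)$-linear form obtained by putting $\ell_n$ in the $v$-th place of $Z$. Define $P_v$ and $R_v$ accordingly, so that

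$$R(\ell)=\frac1n\sum_vR_v(\ell_1,\dots,\ell_{n-1}).$$

By (5.1.1) and Cauchy's estimate, $\varphi_v=P_v/P$ is $\asymp1$ and has bounded derivative on $\mathcal K$. Also $\frac1n\sum_v\varphi_v(\lambda)=L(\ell_n)=1/x_n$. The point

$$\lambda'=\frac1{n-1}\sum_{i<n}x_i\ell_i=\lambda+\frac{\lambda-x_n\ell_n}{n-1}$$

satisfies $\|\lambda'-\lambda\|=O(1/n)$ and $L(\lambda'-\lambda)=0$. Hence $P_v(\lambda')=P(\lambda)\varphi_v(\lambda)e^{O(1/n)}$, and the derivative of $\frac1{n-1}\ln P_v$ at $\lambda'$ is $L+O(1/n)$. Lemma 5.2, applied to $Z_v$ and $x_1,\dots,x_{n-1}$, gives

$$\frac1n\sum_v\operatorname{cap}(Z_v,(\ell_1,\dots,\ell_{n-1}))=\operatorname{cap}(Z,\ell)\,e^{O(1/n)}.\tag{5.3.2}$$

If all $\ell_i$ coincide, then $R=\operatorname{cap}$ by the inequality between the arithmetic and geometric means. If $s\ge1$ of them coincide, we remove the others one at a time by (5.3.2). The errors add up to $O(\sum_{s<j\le n}1/j)$, so

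$$(n/s)^{-C}\le R(\ell)/\operatorname{cap}(Z,\ell)\le(n/s)^C.\tag{5.3.3}$$

Now let $\ell$ be as in the proposition. Fix $\nu\in\Sigma$ and write $\ell_i=\sigma\nu+(1-\sigma)\ell'_i$ with $\ell_i'\in\mathcal K$. For $U\subset\{1,\dots,n\}$, let $\ell^U$ have $\nu$ in the places $i\in U$ and $\ell_i'$ elsewhere. Put $w_U=\sigma^{|U|}(1-\sigma)^{n-|U|}$. Multilinearity and $n$ applications of (5.3.1) give

$$R(\ell)=\sum_Uw_UR(\ell^U),\qquad\operatorname{cap}(Z,\ell)\asymp\sum_Uw_U\operatorname{cap}(Z,\ell^U).$$

Choose $U$ with probability proportional to $w_U\operatorname{cap}(Z,\ell^U)$. By (5.3.1), each $i$ belongs to $U$ with conditional probability at least $c$, given the rest of $U$. So $|U|\ge cn/2$ except with probability exponentially small in $n$. Hence $N=(n/\max\{|U|,1\})^C$ satisfies $\mathbf EN=O(1)$, and $\mathbf EN^{-1}\ge1/\mathbf EN$. Applying (5.3.3) to each $\ell^U$ completes the proof. ∎

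## 6. Symmetrization

**(6.1) Theorem.** *For every $0<\rho\le1$ there is $0<\eta_0<1$ with the following property, for all $n$ and $k$. Let $Z_z$, $|z|<1$, be $\rho$-stable $n$-linear forms on $\mathbb C^k$ whose coefficients are holomorphic in $z$ and real for real $z$. Then their symmetrizations satisfy*

$$R_z(p_1,\dots,p_n)\ne0\quad\text{for all }p_1,\dots,p_n\in\Sigma\text{ and }|z|\le\eta_0.$$

By connectedness, the coefficients for real $z$ all have the same sign, and we assume that they are positive.

**(6.2) Scaling.** Call an $n$-linear form on $\mathbb C^n$ *balanced* if $P(\nu)=1$ and $L_\nu(\mathbf e_i)=1$ for all $i$, where from now on $\nu=(1/n,\dots,1/n)$. We reduce the theorem to balanced forms and $p_i=\mathbf e_i$.

Let $x^0$ be optimal for $Z_0$ and $(p_1,\dots,p_n)$. For $\theta$ in the hyperplane $\sum\theta_i=0$ of $\mathbb C^n$, put $x_i=x_i^0e^{\theta_i}$ and

$$\Gamma_i(z,\theta)=x_iL_{\lambda(x)}(p_i)-1,$$

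where $L$ is computed from $Z_z$. The map $\Gamma$ takes values in the same hyperplane and vanishes at $(0,0)$. By (5.1.1), it is holomorphic and $\|\Gamma\|_\infty=O(1)$ for $|z|<1$ and $\|\theta\|_\infty<c$.

Its derivative in $\theta$ at $(0,0)$ is the Hessian $H$ of Lemma 5.2. By (5.1.2), the entries of $H-I$ are $O(1/n)$. Hence, on the hyperplane,

$$\|\xi\|_\infty\le\|H\xi\|_\infty+O(n^{-1/2}\|\xi\|_2)\le\|H\xi\|_\infty+O(n^{-1/2}\|H\xi\|_2)=O(\|H\xi\|_\infty).$$

By Cauchy's estimates, the map $\theta\mapsto\theta-H^{-1}\Gamma(z,\theta)$ has derivative $O(|z|+\|\theta\|_\infty)$ and moves $0$ by $O(|z|)$. For $|z|$ below a small constant, its iterates starting at $0$ converge uniformly to a solution $\theta(z)$ of $\Gamma=0$. This solution is holomorphic, real for real $z$, and satisfies $\|\theta(z)\|_\infty=O(|z|)$.

Define $T_z:\mathbb C^n\to\mathbb C^k$ by $T_z\mathbf e_i=x_i(z)p_i$. If $\lambda$ is within $\rho'$ of a probability vector $p$, then $\|T_z\lambda-T_0p\|=O(\rho'+|z|)$. Also $T_0p$ is a multiple of a probability vector by a factor $\asymp1$. So, for $\rho'$ and $|z|$ below a small constant, the forms

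$$Z_z(T_z\lambda_1,\dots,T_z\lambda_n)/P_z(T_z\nu)$$

are $\rho'$-stable. They are balanced, and have positive coefficients for real $z$. Their symmetrization at $(\mathbf e_1,\dots,\mathbf e_n)$ is a non-zero multiple of $R_z(p_1,\dots,p_n)$. Rescaling $z$ and renaming $\rho'$ as $\rho$ completes the reduction.

We now join $\nu$ to the points $\mathbf e_i$. Put $d_i=\mathbf e_i-\nu$ and $\ell_i(t)=\nu+td_i$, so that $\sum d_i=0$. For a set $I$ of indices, let $\ell_I(t)$ be the list of the $\ell_i(t)$ with $i\in I$. For $0\le j\le n$ define

$$u_j(t)=\max\left|R(h_1,\dots,h_j,\ell_I(t))\right|,$$

where $|I|=n-j$ and the $h_l$ are complex vectors of mass $0$ and norm at most $1$. Put $u_j=0$ for $j>n$.

**(6.3) Lemma.** *Let $Z$ be $\rho$-stable and balanced. Suppose that either (a) $t_0=0$, or (b) $0\le t_0\le1$ and $Z$ has positive coefficients. Then, for some $A=A(\rho)\ge1$ and all $j$,*

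$$u_j(t_0)\le\omega_j:=A^{j+1}\sqrt{j!/n^j}.$$

*Proof.* By (5.1.2) and balance,

$$|P(\nu+h)|\le e^{Cn\|h\|^2}\quad\text{if }h\text{ has mass }0\text{ and }\nu+h\in\Omega(\rho/4).\tag{6.3.1}$$

In case (b) this extends to $R$. Let $\lambda_1,\dots,\lambda_n\in\Omega(\rho/8)$ have mass $1$. Suppose that their imaginary parts have norm at most $r$ and that their average is within $r$ of $\nu$. Then

$$|R(\lambda_1,\dots,\lambda_n)|\le Ce^{Cnr^2}.\tag{6.3.2}$$

Indeed, the derivative of $\ln Z$ is real at real points. So passing to real parts changes the absolute value of each term of $R$ by a factor $e^{O(nr^2)}$. For the real parts, apply Proposition 5.3, take $x=(1,\dots,1)$ in (5.1.3), and use (6.3.1).

This settles $j=0$. By (5.1.1), the coefficients of $Z$ are at most $(2/\rho)^n$ in absolute value, which settles $j>n/2$.

Let $1\le j\le n/2$ and $r=\sigma\sqrt{j/n}$. We construct a polynomial $\Phi$ such that

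$$\partial_{h_1}\cdots\partial_{h_j}\Phi(\nu)=R(h_1,\dots,h_j,\ell_I(t_0)),\qquad|\Phi(\nu+h)|\le(C/n)^j\tag{6.3.3}$$

for all $h$ of mass $0$ with $\|h\|\le r$. Cauchy's estimate for $h=\sum s_lh_l$ with $|s_l|=r/j$ then gives $u_j(t_0)\le(j/r)^j(C/n)^j$. This is enough, since $j^j\le e^jj!$.

In case (a), take $\Phi=\frac{(n-j)!}{n!}P$ and use (6.3.1). In case (b), put $\ell_i'=\ell_i(t_0)-\sigma\nu$, write $\lambda^{[j]}$ for $j$ copies of $\lambda$, and take

$$\begin{aligned}\Phi(\lambda)&=\int_0^1\frac{(1-y)^{j-1}}{(j-1)!}\,R\big(\lambda^{[j]},(\ell_i'+\sigma y\lambda)_{i\in I}\big)\,dy\\&=\sum_{U\subset I}\sigma^{|U|}\frac{|U|!}{(|U|+j)!}\,R\big(\lambda^{[j+|U|]},\ell'_{I\setminus U}\big).\end{aligned}$$

Differentiating the second expression $j$ times cancels the factorials and gives the identity in (6.3.3).

For the inequality, let $\lambda=\nu+h$ and $M=1-\sigma(1-y)$. Then

$$\ell_i'+\sigma y\lambda=M\Big(\nu+\frac{t_0d_i+\sigma yh}M\Big).$$

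The vector in parentheses has mass $1$ and is within $3\sigma<\rho/8$ of $\ell_i(t_0)\in\Sigma$. After the factors $M$ are taken out, the arguments of $R$ have imaginary parts of norm $O(r)$. Their average is within $O(r+j/n)=O(r)$ of $\nu$, because $\|\sum_{i\in I}d_i\|\le2j$.

By (6.3.2), the value of $R$ in the integral is at most $C^jM^{n-j}\le C^je^{-\sigma n(1-y)/2}$ in absolute value. Integrating, we get $|\Phi(\nu+h)|\le C^j(2/(\sigma n))^j$. ∎

**(6.4) Lemma.** *Under the hypotheses of Lemma 6.3, we have $u_0(t)\le2A$ for all complex $t$ with $|t-t_0|\le\tau:=1/(40A^2)$.*

*Proof.* Let $j<n$, write $\mathbf h=(h_1,\dots,h_j)$, and let $\bar d$ be the average of the $d_i$ with $i\in I$. Split $d_i=\bar d+(d_i-\bar d)$ and use $\ell_i-\ell_l=t(d_i-d_l)$. This gives

$$\frac d{dt}R(\mathbf h,\ell_I)=\sum_{i\in I}R(\mathbf h,\bar d,\ell_{I\setminus\{i\}})-\frac t{|I|}\sum_{\{i,l\}\subset I}R(\mathbf h,d_i-d_l,d_i-d_l,\ell_{I\setminus\{i,l\}}).$$

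Since $|I|\,\|\bar d\|\le2j$, for $|t|\le2$ this derivative is at most $2j\,u_{j+1}(t)+4n\,u_{j+2}(t)$ in absolute value. Moreover,

$$2j\,\omega_{j+1}+4n\,\omega_{j+2}\le10A^2(j+1)\,\omega_j.$$

We claim that

$$u_j(t)\le\omega_j\left(1-20A^2|t-t_0|\right)^{-(j+1)/2}\quad\text{for }|t-t_0|\le\tau.$$

For $j\ge n$, the function $u_j$ is constant and Lemma 6.3 applies. Suppose the claim holds for $j+1$ and $j+2$. At distance $s$ from $t_0$, the derivative above is then at most

$$10A^2(j+1)\,\omega_j(1-20A^2s)^{-(j+3)/2},$$

which is the derivative in $s$ of the claimed bound. Integrating from $t_0$ and using Lemma 6.3 proves the claim for $j$. The case $j=0$ gives the lemma. ∎

**(6.5) Proof of Theorem 6.1.** Assume that the forms are balanced, and let

$$g(t,z)=R_z(\ell_1(t),\dots,\ell_n(t)).$$

We must show that $g(1,z)\ne0$ for small $z$. By balance, $x=(1,\dots,1)$ is optimal for $Z_0$ and $(\mathbf e_1,\dots,\mathbf e_n)$, and the capacity is $1$. So $g(1,0)\ge c$ by Proposition 5.3.

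Let $D$ be the closed $\tau$-neighborhood of $[0,1]$. By Lemma 6.4, we have $|g|\le2A$ on each of the sets

$$\{|t|\le\tau\}\times\{|z|<1\}\qquad\text{and}\qquad D\times(-1,1).$$

We combine these bounds by Bernstein's classical argument on separately analytic functions. For $1/2\le|w|\le2$, expand

$$g\Big(t,\frac{w+w^{-1}}4\Big)=\sum_{l\in\mathbb Z}a_l(t)w^l,$$

where the $a_l$ are polynomials. Integration over $|w|=1$ gives $|a_l|\le2A$ on $D$. Integration over $|w|=2^{\pm1}$ gives $|a_l(t)|\le2A\,2^{-|l|}$ for $|t|\le\tau$.

Remove the disc $|t|\le\tau/2$ from $D$, and let $\kappa=\kappa(\tau)>0$ be the harmonic measure of its boundary circle seen from $t=1$. Since $\ln|a_l|$ is subharmonic, $|a_l(1)|\le2A\,2^{-\kappa|l|}$. Hence the series with $t=1$ is $O(1)$ for $2^{-\kappa/2}\le|w|\le2^{\kappa/2}$.

The image of this annulus is a filled ellipse centered at $z=0$ that depends only on $\rho$. By Cauchy's estimate, $|g(1,z)-g(1,0)|=O(|z|)$ on a disc of constant radius. The theorem follows. ∎

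## 7. Proof of Theorem 2.2

Take $\rho$ from Proposition 4.2, take $\eta_0$ from Theorem 6.1 for $\rho/10$, and put $\eta=\eta_0\rho/20$. Given $B$ and $y$ as in Theorem 2.2, let

$$B(z)=\operatorname{Re}B+\frac z{\eta_0}\operatorname{Im}B,\qquad y(z)=\operatorname{Re}y+\frac z{\eta_0}\operatorname{Im}y.$$

For $|z|<1$, the entries of $B(z)$ are within $\rho/\Delta$ of $[1-\delta,1+\delta]$, and $y(z)$ is within $\rho/10$ of $[0,1]$.

Add a vacant color $0$, all of whose weights equal $1$. Define a linear map $T_z:\mathbb C^n\to\mathbb C^{n+1}$ by

$$T_z\mathbf e_i=y(z)\mathbf e_i+(1-y(z))\mathbf e_0.$$

In operator norm, $T_z$ is within $\rho/5$ of a map of norm $1$ that sends probability vectors to probability vectors. So it maps $\Omega(\rho/10)$ into $\Omega(\rho)$. By Proposition 4.2, the forms $Z_{B(z)}(T_z\lambda_1,\dots,T_z\lambda_n)$ are $(\rho/10)$-stable. Their coefficients are real polynomials in $z$.

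By (2.1.1), their symmetrization at $(\mathbf e_1,\dots,\mathbf e_n)$ equals $q(B(z),y(z))$. Theorem 6.1 with $z=\eta_0\sqrt{-1}$ gives $q(B,y)\ne0$. ∎

## 8. Proof of Theorem 2.3

In this section $\Delta=\Delta(G)\ge1$.

**(8.1) Angles and discs.** Suppose that non-zero complex numbers $M_i$ make pairwise angles at most $2\theta<2\pi/3$. Then $|\sum M_i|\ge\cos\theta\sum|M_i|$; this is Lemma 4.1 of [BS16], due to Bukh. Consequently,

$$\left|\frac{\sum w_iM_i}{\sum M_i}-1\right|\le\frac{\max|w_i-1|}{\cos\theta}.\tag{8.1.1}$$

For $0<\varphi<\pi/2$, let $D_\varphi$ be the disc $|w\cos\varphi-1|\le\sin\varphi$. It is also given by $|\zeta(w)|\le\tan(\varphi/2)$, where $\zeta(w)=(w-1)/(w+1)$. The identity

$$\zeta(ww')=\frac{\zeta(w)+\zeta(w')}{1+\zeta(w)\zeta(w')}$$

shows that $D_\varphi D_{\varphi'}\subset D_{\varphi+\varphi'}$ when $\varphi+\varphi'<\pi/2$. Thus, if $\Delta\varphi<\pi/2$ and $w$ is a product of at most $\Delta$ numbers within $\sin\varphi$ of $1$, then

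$$|c_0w-1|\le\sin(\Delta\varphi),\quad\text{where }c_0=\cos(\Delta\varphi)/\cos^\Delta\varphi>0.\tag{8.1.2}$$

**(8.2) The zero-free polydisc.** We adapt Barvinok's induction for permanents [Ba16, Section 3.6]. Put $\alpha=0.418$, $\beta=0.38$ and $\varphi=\beta/\Delta$. Then

$$\sin\beta<\sin\alpha\cos\alpha,\qquad\frac\pi4<\alpha+\beta<\frac\pi3,\qquad\beta\cos(\alpha+\beta)>0.265.$$

Since $\sin\varphi\,(\cos\varphi+\sin\varphi)\ge\varphi$ on $[0,\pi/4]$, we get

$$\sin\varphi\,\cos(\alpha+\beta-\varphi)\ge\varphi\cos(\alpha+\beta)>0.265/\Delta.\tag{8.2.1}$$

Consider graphs with half-edges, degrees at most $\Delta$, as many colors as vertices, and weights within $0.265/\Delta$ of $1$. Let $Q$ be the sum over bijective colorings. Let $M_{vi}$ be this sum after deleting the color $i$ and the vertex $v$ with everything incident to it. We prove three statements by induction on the number $n$ of vertices.

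1. $Q\ne0$.
2. The angle between $M_{vi}$ and $M_{vj}$, and the angle between $M_{ui}$ and $M_{vi}$, are at most $2\alpha$.
3. Attaching a half-edge to a vertex of degree less than $\Delta$ multiplies $Q$ by a number within $\sin\varphi$ of $1$.

They are trivial for $n=0$. Suppose they hold for fewer than $n$ vertices. By Statement 3, every graph with at most $n$ vertices has the expansions

$$Q=\sum_iw_{vi}M_{vi}=\sum_vw_{vi}M_{vi}$$

along a vertex and along a color. Here $w_{vi}$ is a product of $\deg v$ numbers within $\sin\varphi$ of $1$.

Expand $M_{vi}$ along the color $j$, and $M_{vj}$ along the color $i$. We get $\sum_uw_uN_u$ and $\sum_uw_u'N_u$ with the same numbers $N_u$, obtained by deleting $u,v,i,j$. By induction, the $N_u$ make pairwise angles at most $2\alpha$. By (8.1.1) and (8.1.2), each of the two sums makes an angle at most $\arcsin(\sin\beta/\cos\alpha)\le\alpha$ with $\sum_uN_u$. The same argument applies to $M_{ui}$ and $M_{vi}$, expanded along $v$ and $u$ respectively. This proves Statement 2.

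If $v$ has degree $d$, the terms $w_{vi}M_{vi}$ therefore make pairwise angles at most $2(\alpha+d\varphi)<2\pi/3$. This gives Statement 1. For $d\le\Delta-1$, Statement 3 follows from (8.1.1) and (8.2.1). By Section 2.1, Statement 1 proves the first assertion of Theorem 2.3.

**(8.3) A zero within $0.47/\Delta$.** Let $\delta=0.47/\Delta$ and $\mathrm i=\sqrt{-1}$. Use the colors $\pm1$ with multiplicities $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $G$ consist of a rooted tree $T$ and many copies of $K_{\Delta+1}$, whose edges have the weights $b_{jl}=e^{-\mathrm i\delta(j+l)/2}$.

Since $\sum_v\phi(v)$ is fixed, the cliques contribute a constant times $\exp\{0.235\,\mathrm i\sum_{v\in T}\phi(v)\}$. As their number grows, the colors on $T$ become independent and uniform. So a non-zero multiple of $\mathcal Q_{G,m}$ converges, as a polynomial in the weights of $T$, to

$$\sum_{\phi:T\to\{\pm1\}}\ \prod_ve^{0.235\,\mathrm i\phi(v)}\prod_{\{u,v\}}b^{uv}_{\phi(u)\phi(v)}=Z_++Z_-,$$

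where the sum is split according to the color of the root.

Suppose that $Z_\pm=Ce^{\pm\mathrm ir}$ with $C>0$ and $0<r\le3/2$. A single vertex has $r=0.235$. Join a new root to the roots of $\Delta-1$ copies of $T$, using the weights

$$b_{\pm\pm}=1\pm\mathrm is\delta e^{\mp\mathrm ir},\qquad b_{+-}=1-s\delta,\qquad0\le s\le1.$$

The new pair $Z_\pm$ has the same form, with the angle

$$r'=0.235+(\Delta-1)\arctan\frac{s\delta(1+\sin r)}{(2-s\delta)\cos r}.$$

For $s=1$ and $\Delta\to\infty$, this tends to $0.47/(1-\tan(r/2))$, uniformly for $r\le3/2$. We have

$$r(1-\tan(r/2))\le r-\frac{r^2}2-\frac{r^4}{24}<0.469.$$

So, for large $\Delta$ and $s=1$, we have $r'\ge1.001r$ throughout, and $r'>\pi/2$ when $r=3/2$.

Repeating the construction, with a smaller $s$ in the last step if needed, we reach $r=3/2$. After one more step, $Z_++Z_-$ is a polynomial in $s$ that is non-zero at $s=0$. It vanishes at some $0<s<1$, where $r'=\pi/2$. By Hurwitz's theorem, if there are enough cliques, $\mathcal Q_{G,m}$ vanishes for some complex $s$ with $|s|<1$. All weights are then within $\delta$ of $1$. ∎

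## References

[Ba16] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.

[BD20] A. Barvinok and A. Della Pella, Searching for dense subsets in a graph via the partition function, arXiv:1807.02054.

[BS16] A. Barvinok and P. Soberón, Computing the partition function for graph homomorphisms with multiplicities, *J. Combin. Theory Ser. A* 137 (2016); arXiv:1410.1842.

[C+22] C. Carlson, E. Davies, A. Kolla and W. Perkins, Computational thresholds for the fixed-magnetization Ising model, *STOC* 2022.

[G+16] A. Galanis, D. Štefankovič and E. Vigoda, Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models, *Combin. Probab. Comput.* 25 (2016).

[Gu08] L. Gurvits, Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electron. J. Combin.* 15 (2008).

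[J+22] V. Jain, W. Perkins, A. Sah and M. Sawhney, Approximate counting and sampling via local central limit theorems, *STOC* 2022.

[K+26] A. Kuchukova, W. Perkins and X. Povill, Sampling colorings with fixed color class sizes, arXiv:2603.08259.

[L+19] J. Liu, A. Sinclair and P. Srivastava, A deterministic algorithm for counting colorings with $2\Delta$ colors, *FOCS* 2019.

[PR17] V. Patel and G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, *SIAM J. Comput.* 46 (2017).

[SS14] A. Sly and N. Sun, Counting in two-spin models on $d$-regular graphs, *Ann. Probab.* 42 (2014).

[Sz22] G. Szegő, Bemerkungen zu einem Satz von J. H. Grace über die Wurzeln algebraischer Gleichungen, *Math. Z.* 13 (1922).

[We06] D. Weitz, Counting independent sets up to the tree threshold, *STOC* 2006.

[Yi26] Z. Yi, Diffuse Gaussian truncation for deterministic approximate counting, arXiv:2609.04079.

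[YZ26] Y. Yin and X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741.
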